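\documentclass[prd,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{All-Order Unitarity Constraints on the CP-Violating Couplings of the Higgs Boson in the Effective Higgs Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Higgs boson can violate CP through a CP-odd $HVV$ coupling $c_V$ or through a pseudo-scalar Yukawa coupling. Existing unitarity limits on both use truncated tree amplitudes, and higher-derivative operators can relax them by any factor. We derive limits that hold with all such operators free. The assumptions are Mandelstam analyticity, polynomial boundedness and exact partial-wave unitarity, with Standard Model masses and gauge couplings neglected. The threshold $\Lambda$ of new absorptive physics obeys $\Lambda<3.9~{\rm TeV}/\sqrt{|c_Z|}$ and $\Lambda<3.6~{\rm TeV}/\sqrt{|c_W|}$ for a standard CP-even $HZZ$ coupling. The Yukawa couplings and all eight dimension-six operators with two Higgs doublets and two field strengths are also bounded. If the partial waves below $\Lambda$ reach only a fraction $\epsilon$ of their unitarity limits, the largest allowed $|c_V|\Lambda^2/v^2$ is of order $\epsilon\ln(1/\epsilon)$. This order is sharp under our assumptions.
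\end{abstract}
\maketitle

%%%%%%%%%%
\section{Motivation}
Whether the 125~GeV Higgs boson respects CP remains an experimental question. CP violation (CPV) may enter through the CP-odd structure of the $HVV$ vertex ($V=W,Z$), of strength $c_V$ \cite{HVV}. It may also enter through pseudo-scalar Yukawa couplings $g_O^f$, as it does for a state of mixed CP. Li and Zhang \cite{LiZhang} analyzed the two sources together in a nonlinear effective Lagrangian. They concluded that unitarity fixes the CP-even $HVV$ couplings but leaves $c_V$ free, so that both sources could persist with the unitarity limit moved to arbitrarily high energy.

This conclusion changes when transverse bosons and fermions are included \cite{CLT,AC}. Tree-level limits are known for dimension-six operators \cite{dim6}, for CP-odd Higgs couplings \cite{Englert}, and with couplings to additional Higgs fields left free \cite{ACCL}. The most complete dimension-six analysis is that of Bresciani, Paradisi and Sainaghi \cite{BPS}. These limits truncate the derivative expansion and are then applied at the cutoff, where the omitted terms need not be small.

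Dispersion relations avoid the truncation, and they give upper limits on dimension-eight coefficients \cite{capped}. A dimension-six coefficient is harder to bound, because it is a subtraction constant. The closest earlier result is due to Elias Mir\'o, Guerrieri and G\"um\"u\c{s} \cite{EGG}, who built on the absolute bounds of Ref.~\cite{absolute}. They bounded the four-scalar operator $(\partial|H|^2)^2$ numerically, with the absorptive part below the cutoff neglected or modelled. They left the operators with two Higgs fields and two gauge bosons as an open problem. Our purpose is to bound those operators analytically, together with the Yukawa couplings. To our knowledge no limit free of truncation was known for either.

In Sec.~\ref{sec.Lag} we isolate one amplitude for each CPV source. In Sec.~\ref{sec.unit} we state the assumptions and show that the truncated limits fail when higher derivatives are allowed. In Sec.~\ref{sec.sum} we construct a sum rule that receives no contribution from those derivatives. It is turned into explicit bounds in Sec.~\ref{sec.bound}. The allowed ranges are given in Sec.~\ref{sec.results}, and Sec.~\ref{sec.summary} is a summary.

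%%%%%%%%%%
\section{Effective Higgs Lagrangian at high energies}\label{sec.Lag}
Throughout, we neglect the Standard Model (SM) masses relative to the energy and switch off the gauge couplings. Longitudinal vector bosons are replaced by Goldstone bosons \cite{CLT}. Only the neutral one, $z$, is needed, so the Goldstone matrix is $U=\exp(iz\tau_3/v)$ with $v=246$~GeV. The relevant terms are
\begin{eqnarray}
\mathcal{L}&=&\frac12\Big(1+2a_Z\frac hv\Big)(\partial z)^2
+\frac hv\sum_{V=Z,W^1,W^2}\Big(\hat b_VV_{\mu\nu}V^{\mu\nu}+c_VV_{\mu\nu}\tilde V^{\mu\nu}\Big)\nonumber\\
&&-\sum_fm_f\Big[\Big(1+\kappa_f\frac hv\Big)e^{\pm iz/v}\bar f_Lf_R+{\rm h.c.}\Big]+\dots
\label{eq.Lag}
\end{eqnarray}
Here $\tilde V^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}V_{\rho\sigma}$ and $\kappa_f=g_E^f+ig_O^f$. The SM has $a_Z=\kappa_f=1$ and $\hat b_V=c_V=0$. The CP-odd vertex is $(4c_V/v)\epsilon_{\mu\nu\rho\sigma}q_1^\rho q_2^\sigma$ up to a sign, which is the normalization of Refs.~\cite{HVV,LiZhang}. As in Ref.~\cite{LiZhang}, the $Z\bar ff$ couplings are standard. The dots contain the remaining kinetic terms and all other operators, with arbitrary coefficients and any number of derivatives.

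Take particles 1 and 2 incoming with equal helicity $\pm\lambda$, where $\lambda=1$ for vectors and $\lambda=1/2$ for fermions. Let particles 3 and 4 be identical scalars. The amplitudes are $[12]^{2\lambda}f_+$ and $\langle12\rangle^{2\lambda}f_-$. The prefactors have modulus $|s|^\lambda$, and the functions $f_\pm(s,t,u)$ are symmetric in $t$ and $u$.

For $VV\to zz$, the $hVV$ vertex has modulus $2|\hat b_V+ic_V|s/v$ and the $hzz$ vertex is $-a_Zs/v$. Higgs exchange therefore gives
\begin{equation}
|f_\pm(0)|=\frac{2|a_Z|\,|\hat b_V+ic_V|}{v^2},
\label{eq.fV}
\end{equation}
where the argument $0$ means $s=t=u=0$. Nothing can cancel this term. A global hypercharge transformation shifts $z$ and leaves the field strengths unchanged, so $z$ enters bosonic operators only through $\partial z$. All other tree contributions are thus free of poles and contain at least four momenta. They vanish in $f_\pm(0)$.

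For $f\bar f\to zz$, the contact term in Eq.~(\ref{eq.Lag}) gives $m_f/v^2$ and Higgs exchange gives $-a_Z\kappa_fm_f/v^2$, or its conjugate. Fermion exchange needs a further mass insertion and drops out. Hence
\begin{equation}
|f_\pm(0)|=\frac{m_f}{v^2}|1-a_Z\kappa_f|
=\frac{m_f}{v^2}\sqrt{(1-a_Zg_E^f)^2+(a_Zg_O^f)^2}.
\label{eq.ff}
\end{equation}

We also treat the linear realization with $v\ll\Lambda$. There the operators $H^\dagger H(C_{HV}V_{\mu\nu}V^{\mu\nu}+C_{H\tilde V}V_{\mu\nu}\tilde V^{\mu\nu})$, with $V=B,W,G$, give
\begin{equation}
|f_\pm(0)|=2|C_{HV}+iC_{H\tilde V}|
\label{eq.fC}
\end{equation}
for each gauge component and each real component $\phi_i$ of $H$. The operator $H^\dagger\tau^IH\,W^I_{\mu\nu}B^{\mu\nu}$ contains
\begin{equation}
\tfrac14(\phi_1^2+\phi_2^2-\phi_3^2-\phi_4^2)(X_{\mu\nu}X^{\mu\nu}-Y_{\mu\nu}Y^{\mu\nu}),
\qquad X,Y=(W^3\pm B)/\sqrt2 .
\label{eq.WB}
\end{equation}
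With its CP-odd partner it gives $|f_\pm(0)|=|C_{HWB}+iC_{H\tilde WB}|$ for $XX,YY\to\phi_i\phi_i$.

%%%%%%%%%%
\section{Helicity amplitudes and unitarity constraints}\label{sec.unit}
For a given coupling, let $A$ label the helicity and species of the pair $(12)$, and let $i$ label the scalar. Define $F(s,t,u)$ as the average of $\eta_A\eta_i'f_{Ai}$ over $A$ and $i$. The constant phases $\eta_A,\eta'_i$ are chosen to make the contribution of that coupling positive in every term. Then $F(0)$ is the modulus found in Sec.~\ref{sec.Lag}. For Eq.~(\ref{eq.WB}) the signs also remove $C_{HW}$, $C_{HB}$ and their CP-odd partners.

We denote by $E$ the squared energy of the channel under consideration. The annihilation channel has $E=s$ and $x=-t/s$. The crossed channel, which describes helicity-flip scattering off the scalar, has $E=t$ and $x=-u/t$. The partial waves are
\begin{equation}
A^s_J=\frac1{16\pi}\int_0^1dx\,P_J\,s^\lambda F,\qquad
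A^t_J=\frac1{16\pi}\int_0^1dx\,d^J_{\lambda\lambda}\,(-s)^\lambda F,
\end{equation}
with $P_J$ and $d^J_{\lambda\lambda}$ evaluated at $\cos\theta=1-2x$. Only even $J$ occur in $A^s_J$. In the $t$ channel $\theta$ is measured from the backward direction, which turns $d^J_{\lambda,-\lambda}$ into $\pm d^J_{\lambda\lambda}$.

For a transition between two pairs of identical particles, the element of the partial-wave matrix $S_J$ is $i$ times the projection defined above. Take the element of $S_J$ between the normalized superpositions with phases $\eta_A$ and $\eta'_i$. Its modulus is $\sqrt n\,|A_J^s|$, where $n$ is the number of terms in the average. A fermion and its antiparticle are distinct, which supplies another $\sqrt2$, so we put $n=4N_c$ in that case. In the $t$ channel, $2A^t_J$ is an average of off-diagonal elements of $S_J$ multiplied by phases. Exact unitarity therefore implies
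\begin{equation}
r(E)\equiv\sup_J\max\big\{\sqrt n\,|A^s_J(E)|,\;2|A^t_J(E)|\big\}\le1 .
\label{eq.unit}
\end{equation}
The two boundary values on a cut are matrix elements of $T$ and $T^\dagger$. Both obey this inequality, and we include both in $r(E)$.

If $F$ is replaced by $F(0)$ and Eq.~(\ref{eq.unit}) is imposed up to $E=\Lambda^2$, one finds the truncated limit
\begin{equation}
|F(0)|\Lambda^{2\lambda}\le16\pi/\sqrt n .
\label{eq.tree}
\end{equation}
For $C_{H\tilde B}$, $C_{H\tilde W}$, $C_{H\tilde WB}$ and $C_{H\tilde G}$ this gives $2\sqrt2\pi$, $2\pi\sqrt{2/3}$, $4\pi$ and $\pi$ in units of $\Lambda^{-2}$. These are the values of Ref.~\cite{BPS}.

The limit (\ref{eq.tree}) does not survive higher derivatives. Set $\Lambda=1$, let $T_N$ be a Chebyshev polynomial of odd degree, and take
\begin{equation}
F=\frac{16\pi}{\sqrt n}\,N^{\lambda-1}\frac{T_N(s)}{s}.
\label{eq.cheb}
\end{equation}
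This polynomial comes from local operators such as $\Box^j(H^\dagger H)V_{\mu\nu}\tilde V^{\mu\nu}$. On $[-1,1]$ we have $|T_N(s)|\le\min(1,N|s|)$, and so $|s|^\lambda|F|\le16\pi/\sqrt n$. For $E\le1$ this gives $|A^s_J|\le1/\sqrt n$. The Cauchy--Schwarz inequality gives $|A^t_J|\le[n(2J+1)]^{-1/2}\le1/2$, since $n\ge2$. Thus Eq.~(\ref{eq.unit}) holds below the cutoff, while $|F(0)|$ exceeds the limit (\ref{eq.tree}) by the factor $N^\lambda$. The constraints below the cutoff alone bound nothing.

We therefore use unitarity above the cutoff as well. Our assumptions are the following.
\begin{itemize}
\item[(i)] $F$ is analytic whenever none of $s,t,u$ lies on $[\Lambda^2,\infty)$, and it has continuous boundary values in the physical regions.
\item[(ii)] $|F|\le{\rm const}\times(1+|s|+|t|)^{m_0}$ for some $m_0\ge0$.
\item[(iii)] Equation~(\ref{eq.unit}) holds at all energies.
\end{itemize}
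Assumption (i) defines $\Lambda$ as the threshold of new particles or strong rescattering. As in Ref.~\cite{EGG}, it neglects the cuts of light-particle loops below $\Lambda$. These are restored in Eq.~(\ref{eq.arc}). The exponent $m_0$ is arbitrary, so no Froissart or Regge bound is assumed.

%%%%%%%%%%
\section{Sum rule at fixed transverse momentum}\label{sec.sum}
We combine two known devices: dispersion relations on curves in the Mandelstam plane \cite{curves}, and smearing over the momentum transfer \cite{smear}. H\"aring and Zhiboedov \cite{HZ} used smearing with unitarity to bound the growth of amplitudes. Here the smearing must also leave the low-energy coupling unchanged.

Set $\Lambda=1$ and consider the curves
\begin{equation}
tu=\xi s,\qquad 0<\xi\le\tfrac14 .
\end{equation}
In the $s$ channel $\xi$ is the squared transverse momentum. Because $F$ is symmetric in $t$ and $u$, its restriction is a single-valued function $F_\xi(s)$. Every curve passes through the origin, so $F_\xi(0)=F(0)$ for all $\xi$.

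On the curve, $s=-t^2/(t+\xi)$. Hence $F_\xi$ has only a right cut $s\ge1$ and a left cut $s\le-1/(1+\xi)$, on which $t\ge1$. Both cuts lie in physical regions. In the variables of Sec.~\ref{sec.unit},
\begin{align}
\text{right:}&\quad \xi=Ex(1-x),\quad x\le\tfrac12,&\frac{ds\,d\xi}{|s|}&=(1-2x)\,dE\,dx,\nonumber\\
\text{left:}&\quad \xi=\frac{Ex}{1-x},\quad s=-E(1-x),&\frac{ds\,d\xi}{|s|}&=\frac{1+x}{(1-x)^2}\,dE\,dx .
\label{eq.jac}
\end{align}
The restriction $\xi\le1/4$ keeps $x$ real on the right cut. The second Jacobian follows from $\partial_t\ln|s|=(1+x)/t$ at fixed $\xi$.

Next we introduce
\begin{equation}
D=\sqrt{(1-s)(1-t)(1-u)}=\sqrt{(1-s)(1+s+\xi s)} .
\end{equation}
The radicand is real and non-positive only on the cuts. So $D$ is analytic in the cut plane, with ${\rm Re}\,D>0$ and $D(0)=1$. On the two sides of either cut $D=\pm i\Delta$, where
\begin{equation}
\Delta^2=(E^2-1)(1+\gamma),\qquad\gamma=\frac{E^2x(1-x)}{1+E}.
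\end{equation}
We use the weight $w=D^{-2\alpha}G$ with $\alpha=(3-\lambda)/4$. The function $G$ is a finite product of factors
\begin{equation}
G_{\ell,m}=\Big(\frac{\ell+1}{\ell+D}\Big)^m,\qquad\ell\ge1,\quad m>0 .
\end{equation}
Suppose for now that the exponents in $G$ add up to more than $m_0$. The contour at infinity then vanishes, and the threshold singularities are integrable because $\alpha<1$. Cauchy's theorem gives
\begin{equation}
F(0)=\frac1{2\pi i}\int_{\rm cuts}\frac{ds}s\Big[(wF_\xi)(s+i0)-(wF_\xi)(s-i0)\Big].
\label{eq.cauchy}
\end{equation}

We integrate this identity over $\xi$ with the weight
\begin{equation}
\psi(\xi)=\frac{(1-4\xi)^2}{(1+\xi)^5(1+2\xi)},
\end{equation}
taken to vanish for $\xi>1/4$. Substituting $\xi=y/(1-y)$ and using $(1-y)^2/(1+y)\ge1-3y+4y^2-4y^3$, we find its integral
\begin{equation}
I=\int_0^{1/5}dy\,\frac{(1-5y)^2(1-y)^2}{1+y}
>\frac1{15}-\frac3{300}+\frac4{3750}-\frac4{37500}=\frac{2161}{37500}.
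\label{eq.I}
\end{equation}
The phase of $D^{-2\alpha}$ is constant on each side of each cut. The double integral converges absolutely, so Eq.~(\ref{eq.jac}) leads to
\begin{equation}
I|F(0)|\le\frac1{2\pi}\sum_\pm\int_1^\infty\frac{dE}{E^\lambda(E^2-1)^\alpha}
\bigg[\Big|\int_0^1dx\,k_sG\,s^\lambda F\Big|
+\Big|\int_0^1dx\,(1-x)^\lambda k_tG\,(-s)^\lambda F\Big|\bigg].
\label{eq.smeared}
\end{equation}
The sum runs over the two sides of the cuts. The kernels are
\begin{equation}
k_s=\frac{(1-2x)\,\psi(\xi)}{(1+\gamma)^\alpha},\qquad
k_t=\frac{(1+x)\,\psi(\xi)}{(1-x)^{2+2\lambda}(1+\gamma)^\alpha},
\end{equation}
with $k_s=0$ for $x>1/2$.

To apply unitarity, expand a kernel as $k=\sum_J(2J+1)k_JP_J$ and define
\begin{equation}
\|k\|=2\max\Big\{\sum_{J\ {\rm even}}(2J+1)|k_J|,\ \sum_{J\ {\rm odd}}(2J+1)|k_J|\Big\}.
\end{equation}
The first angular integral in Eq.~(\ref{eq.smeared}) involves only even $J$, so it is at most $8\pi r\|k_sG\|/\sqrt n$. For the second we use $(1-x)^\lambda=d^\lambda_{\lambda\lambda}$ and the Clebsch--Gordan series
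\begin{equation}
d^\lambda_{\lambda\lambda}\,P_J=\sum_{J'}\langle J0;\lambda\lambda|J'\lambda\rangle^2\,d^{J'}_{\lambda\lambda}.
\end{equation}
Its coefficients are non-negative and add up to one. The second integral is therefore at most $8\pi r\|k_tG\|$. The values of $G$ on the two sides of a cut are complex conjugates and give equal norms. We arrive at
\begin{equation}
I|F(0)|\le8\int_1^\infty\frac{r(E)\,dE}{E^\lambda(E^2-1)^\alpha}
\Big[\frac{\|k_sG\|}{\sqrt n}+\|k_tG\|\Big].
\label{eq.master}
\end{equation}

%%%%%%%%%%
\section{All-order constraints on the couplings}\label{sec.bound}
It remains to bound the norms in Eq.~(\ref{eq.master}) uniformly in the energy. Let $\chi(x)=(1-x/x_0)^2$ for $x\le x_0$ and $\chi=0$ otherwise. In the $s$ channel we take $x_0=\frac12(1-\sqrt{1-1/E})$, and in the $t$ channel $x_0=1/(1+4E)$. In both cases $x_0\le1/(2E)\le1/2$. The kernels factorize as
\begin{eqnarray}
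k_s&=&\chi\cdot\Big(1-\frac x{1-x_0}\Big)^2\frac{1-2x}{[1+Ex(1-x)]^5\,[1+2Ex(1-x)]\,(1+\gamma)^\alpha},\nonumber\\
k_t&=&\chi\cdot\frac{1+x}{1+(2E-1)x}\cdot\frac{(1-x)^{2-2\lambda}}{[1+(E-1)x]^5\,(1+\gamma)^\alpha}.
\label{eq.factor}
\end{eqnarray}
The denominator of $\psi$ was chosen to cancel the inverse powers of $1-x$ in $k_t$.

Every factor after $\chi$ has one of the forms
\begin{equation}
1-\sigma x\ \ (\sigma\le2),\qquad(1+\sigma x)^{-\tau},\qquad[1+\sigma x(1-x)]^{-\tau},\qquad
\frac1\sigma+\frac{1-1/\sigma}{1+\sigma x}\ \ (\sigma\ge1),
\end{equation}
with $\sigma,\tau\ge0$. Each is a power series in $\cos\theta=1-2x$ whose coefficients are non-negative and add up to one. Such functions are positive definite on the sphere \cite{Schoenberg}. Since $\cos\theta\,P_J$ is a convex combination of $P_{J\pm1}$, multiplication by any of them does not increase the norm. Hence
\begin{equation}
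\|k_{s,t}\,G\|\le\|\chi G\| .
\label{eq.mult}
\end{equation}

The last norm is controlled by an inequality of Carlson type \cite{Carlson}. Let $\mathcal D=-\partial_x\,x(1-x)\,\partial_x$, which has eigenvalue $J(J+1)$ on $P_J$, and let $\nu>1$. For $J$ of either parity, the intervals $[(J-\frac12)^2,(J+\frac32)^2]$ tile $[\frac14,\infty)$. They have length $2(2J+1)$ and midpoint $J(J+1)+\frac54$. Convexity gives
\begin{equation}
\sum_{J\ \text{of one parity}}\frac{2J+1}{[\nu+J(J+1)]^2}
\le\frac12\int_{1/4}^\infty\frac{dy}{(\nu-\frac54+y)^2}=\frac1{2(\nu-1)} .
\end{equation}
Now let $k$ be continuously differentiable, twice continuously differentiable on $[0,x_0]$, and zero for $x\ge x_0$. The function $(\nu+\mathcal D)k$ does not overlap its image under $x\to1-x$. Each parity therefore carries half of its squared $L^2$ norm. With $\nu=1+5/(2x_0)$, the Cauchy--Schwarz inequality and Parseval's identity give
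\begin{equation}
\|k\|^2\le\frac{2x_0}5\int_0^{x_0}dx\,|(\nu+\mathcal D)k|^2 .
\label{eq.carlson}
\end{equation}
For $k=\chi$ and $y=x/x_0$ we have
\begin{equation}
x_0(\nu+\mathcal D)\chi=\tfrac92-9y+\tfrac52y^2+x_0(1-6y+7y^2),
\end{equation}
and therefore
\begin{equation}
\|\chi\|^2\le\frac25\Big(\frac{17}4-\frac{x_0}3+\frac{7x_0^2}{15}\Big)\le\frac{17}{10}.
\label{eq.chi}
\end{equation}

We also need the effect of $G$. Below, $C$ denotes absolute constants, and primes denote derivatives in $x$. Equation~(\ref{eq.carlson}) implies
\begin{equation}
\|\chi G\|\le C\max_{j\le2}\,\sup_{x\le x_0}x_0^j\,|\partial_x^jG| .
\label{eq.C2}
\end{equation}
Because $Ex_0\le1/2$, the quantities $\gamma$, $x_0|\gamma'|$ and $x_0^2|\gamma''|$ are at most $1/2$ on $[0,x_0]$. So $x_0|\Delta'|$ and $x_0^2|\Delta''|$ are at most $C\Delta$. Differentiating $\ln(\ell\pm i\Delta)$ shows that $x_0|(\ln G)'|$ and $x_0^2|(\ln G)''|$ are at most $C\rho$, with $\rho$ defined below. Thus
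\begin{equation}
\|\chi G\|\le C\sup_{x\le x_0}(1+\rho)^2|G|,\qquad
\rho=\sum_{\text{factors}}\frac{m\Delta}{\sqrt{\ell^2+\Delta^2}} .
\label{eq.G}
\end{equation}

This removes the condition on the exponents of $G$. Given any $G$, apply Eq.~(\ref{eq.master}) to $G\,G_{\ell,m_0+1}$ and let $\ell\to\infty$. By Eq.~(\ref{eq.G}) the norms are bounded uniformly in $E$ and $\ell$. At fixed $E$ the extra factor tends to one, and its first two derivatives tend to zero, uniformly on $[0,x_0]$. The norms then converge by Eq.~(\ref{eq.C2}), which holds for any twice continuously differentiable multiplier. Dominated convergence proves Eq.~(\ref{eq.master}) for every $G$, including $G=1$.

We now set $G=1$, use $r\le1$, and insert Eqs.~(\ref{eq.mult}) and (\ref{eq.chi}). The substitution $E^2=1/y$ turns the energy integral into $\frac12B(\frac{1+\lambda}4,\frac{1+\lambda}4)$, where $B$ is Euler's beta function. Restoring $\Lambda$, we obtain the main result. \emph{Every amplitude that satisfies (i)--(iii) obeys}
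\begin{equation}
|F(0)|\,\Lambda^{2\lambda}\le K_\lambda\Big(1+\frac1{\sqrt n}\Big),\qquad
K_\lambda=\frac4I\sqrt{\frac{17}{10}}\;B\Big(\frac{1+\lambda}4,\frac{1+\lambda}4\Big).
\label{eq.main}
\end{equation}
From Eq.~(\ref{eq.I}), $B(\frac12,\frac12)=\pi$ and $B(\frac38,\frac38)<4.586$, the constants satisfy
\begin{equation}
K_1<284.4,\qquad K_{1/2}<415.1 .
\end{equation}

Light-particle loops can be kept. Suppose that the cuts in (i) start at zero. Then $F_\xi$ is still analytic in each half-plane, since a real $t$ or $u$ forces $s$ to be real. The residue in Eq.~(\ref{eq.cauchy}) is replaced by an integral over the circle with diameter $[-1/(1+\xi),1]$, and no other step changes. So Eq.~(\ref{eq.main}) holds for
\begin{equation}
\bar F=\frac1I\int_0^{1/4}d\xi\,\psi(\xi)\oint\frac{ds}{2\pi i\,s}\,D^{-2\alpha}F_\xi(s)
\label{eq.arc}
\end{equation}
in place of $F(0)$. This is a running coupling at the scale $\Lambda$, similar to the arcs of Ref.~\cite{arcs}. It differs from $F(0)$ only through the discontinuities below $\Lambda$.

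A stronger limit applies when the scattering is weak below the threshold. In addition to (i)--(iii), suppose that
\begin{equation}
r(E)\le\epsilon\quad\text{for }E\le\Lambda^2,\qquad0<\epsilon\le\tfrac12 .
\label{eq.weak}
\end{equation}
Put $N=4\ln(1/\epsilon)>2$ and choose units with $\Lambda^2=N$. Assumption (i) then also holds with threshold 1, so Eq.~(\ref{eq.master}) applies. Take $G=G_{1,2}\,G_{N,N}$, for which
\begin{equation}
|G|\le\frac{4e}{1+\Delta^2}\Big(1+\frac{\Delta^2}{N^2}\Big)^{-N/2},\qquad\rho\le2+\Delta .
\end{equation}
Equation~(\ref{eq.G}) gives $\|\chi G\|\le C[1+(E^2-1)/N^2]^{-N/2}$. For $E\le N$ this is at most $C$, and $r\le\epsilon$. For $E\ge N$ it is at most $C(7/4)^{-N/2}\le C\epsilon$, and $r\le1$. Hence $|F(0)|\le C\epsilon$ in these units, that is, $|F(0)|\Lambda^{2\lambda}\le C\epsilon N^\lambda$.

The logarithm cannot be removed. Return to $\Lambda=1$ and let $\zeta=(1-\sqrt{1-s})/(1+\sqrt{1-s})$. This maps the plane cut along $[1,\infty)$ onto the unit disc, and $\zeta/s=(1+\zeta)^2/4$. Define $L$ by $\cosh L=1/\epsilon$, so that $L\ge\max\{1,\ln(1/\epsilon)\}$, and take
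\begin{equation}
F=\frac{16\pi\epsilon}{\sqrt n}\Big(\frac{L\zeta}s\Big)^\lambda\frac{\sin L\zeta}{L\zeta}.
\label{eq.example}
\end{equation}
This function is bounded and satisfies (i) and (ii). For real $s\le1$, $\zeta$ is real and $|s|^\lambda|F|\le16\pi\epsilon/\sqrt n$. For $s>1$, $|\zeta|=1$ and $|\sin L\zeta|\le\cosh L$, so $|s|^\lambda|F|\le16\pi/\sqrt n$. The estimates after Eq.~(\ref{eq.cheb}) then give (iii) and Eq.~(\ref{eq.weak}). Evaluating Eq.~(\ref{eq.example}) at $s=0$ completes the second result. \emph{Over all amplitudes that satisfy (i)--(iii) and Eq.~(\ref{eq.weak}),}
\begin{equation}
\frac{16\pi}{4^\lambda\sqrt n}\,\epsilon\Big(\ln\frac1\epsilon\Big)^\lambda
\le\sup|F(0)|\,\Lambda^{2\lambda}\le C\,\epsilon\Big(\ln\frac1\epsilon\Big)^\lambda .
\label{eq.log}
\end{equation}
A truncated amplitude would give a limit linear in $\epsilon$. Apart from a constant, the whole tower of higher-derivative operators changes it by exactly this logarithmic factor.

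%%%%%%%%%%
\section{CPV effects and allowed ranges}\label{sec.results}
Table~\ref{tab.bounds} follows from Eq.~(\ref{eq.main}) and the amplitudes of Sec.~\ref{sec.Lag}. Each row holds for arbitrary values of the couplings that do not appear in it.

\begin{table}[htbp]
\caption{Upper limits on the couplings. The truncated limit, Eq.~(\ref{eq.tree}), assumes that higher-derivative operators are absent. The last column, from Eq.~(\ref{eq.main}), allows all of them.}
\begin{center}
\begin{tabular}{c|c|c|c|c}
\hline\hline
Process & $n$ & Quantity & Truncated & All orders\\
\hline
$Z_TZ_T\to Z_LZ_L$ & 2 & $|a_Z|\,|\hat b_Z+ic_Z|\,\Lambda^2/v^2$ & 17.8 & 243\\
$W_TW_T\to Z_LZ_L$ & 4 & $|a_Z|\,|\hat b_W+ic_W|\,\Lambda^2/v^2$ & 12.6 & 214\\
$q\bar q\to Z_LZ_L$ & 12 & $|1-a_Z\kappa_q|\,m_q\Lambda/v^2$ & 14.5 & 535\\
$l\bar l\to Z_LZ_L$ & 4 & $|1-a_Z\kappa_l|\,m_l\Lambda/v^2$ & 25.1 & 623\\
\hline
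$BB\to\phi\phi$ & 8 & $|C_{HB}+iC_{H\tilde B}|\,\Lambda^2$ & 8.89 & 193\\
$WW\to\phi\phi$ & 24 & $|C_{HW}+iC_{H\tilde W}|\,\Lambda^2$ & 5.13 & 172\\
$XX,YY\to\phi\phi$ & 16 & $|C_{HWB}+iC_{H\tilde WB}|\,\Lambda^2$ & 12.6 & 356\\
$gg\to\phi\phi$ & 64 & $|C_{HG}+iC_{H\tilde G}|\,\Lambda^2$ & 3.14 & 160\\
\hline\hline
\end{tabular}
\end{center}
\label{tab.bounds}
\end{table}

The last four rows include the operators left open in Ref.~\cite{EGG}. For example, $|C_{H\tilde W}|\Lambda^2<1.1\,(4\pi)^2$, which puts a definite coefficient on the estimate of naive dimensional analysis.

Reference~\cite{LiZhang} sets $a_Z=1$ and distinguishes five cases by their CPV sources. Our bounds have the following consequences for them.
\begin{itemize}
\item Case 0, the SM: $F(0)=0$ in every row, and $\Lambda$ is unrestricted.
\item Case 1, CPV in the $HVV$ vertices only: $\Lambda<3.9~{\rm TeV}/\sqrt{|c_Z|}$ and $\Lambda<3.6~{\rm TeV}/\sqrt{|c_W|}$.
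\item Case 2, a state of mixed CP: the top quark, with $m_t=173$~GeV, gives $\Lambda<190~{\rm TeV}/\sqrt{(1-g_E^t)^2+(g_O^t)^2}$.
\item Cases 3 and 4, both sources: the limits of cases 1 and 2 hold simultaneously. They come from different amplitudes, so one source cannot compensate for the other.
\end{itemize}
In particular, $\Lambda\to\infty$ requires $c_W=c_Z=0$, and $g_O^f=0$ for every massive fermion.

%%%%%%%%%%
\section{Summary}\label{sec.summary}
We have bounded both CPV sources of the effective Higgs Lagrangian without truncating the derivative expansion. A dispersion relation at fixed transverse momentum expresses each coupling through physical partial waves, with an absolutely summable kernel. Exact unitarity then gives Eq.~(\ref{eq.main}). For weak scattering below the threshold, Eq.~(\ref{eq.log}) determines the largest coupling up to a constant factor.

The results have three limitations. First, Mandelstam analyticity is assumed, and SM masses and gauge couplings are neglected. Second, the constants in Table~\ref{tab.bounds} are not claimed to be optimal. They are about 14 to 51 times the truncated values, which rely on the absence of higher-derivative operators. Third, the example (\ref{eq.example}) proves sharpness only within our assumptions, since we have not embedded it in a complete unitary $S$ matrix. Adding the elastic amplitudes and their positivity may lower the constants.

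\end{document}
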